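\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\df}{\mathsf{df}}

\begin{document}
\title{Shortest 2-Collapsing Words Have Quadratic Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word is $2$-collapsing if it shrinks the state set by at least two states in every deterministic finite automaton in which some word does so. We study the length of such words: how long must a $2$-collapsing word over $t$ letters be? The known lower bounds are quadratic in $t$, whereas the known constructions are cubic.

We prove that the answer is $\Theta(t^2)$. The same holds for words that synchronize all synchronizing automata with three states. Our main tool is a second result, on groups. For every $m$ there is a list of $O(m)$ words of length $O(m)$ over $m$ letters such that, whenever the letters are mapped to generators of a group, every proper subgroup misses a constant fraction of the list. Both the number of words and their length are optimal up to constant factors.
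\end{abstract}

\section{Introduction}

Every input word of a deterministic finite automaton (DFA) maps the state set onto a subset. The number of states that are lost is the \emph{deficiency} of the word. A DFA is \emph{$k$-compressible} if some word has deficiency at least $k$ in it. Sauer and Stone~\cite{SS} proved in 1991 that such a word can be chosen without knowing the automaton: for every $k$ and every finite alphabet, a single word has deficiency at least $k$ in all $k$-compressible DFAs, whatever their number of states. These words are called \emph{$k$-collapsing}. They serve as black-box versions of synchronizing words and have applications to finite semigroups; see the survey~\cite{APV}.

A basic problem in this area is to determine the minimum length $c(k,t)$ of a $k$-collapsing word over $t$ letters. Clearly $c(1,t)=t$. The first nontrivial case, $k=2$, has been studied in detail. Ananichev, Cherubini and Volkov~\cite{ACV} characterized the $2$-collapsing words through subgroups of free groups, and a characterization through conditions on permutations was developed in~\cite{CGKP,CK}. To our knowledge, however, the order of growth of $c(2,t)$ has remained open. The best lower bound we know of is $2t^2$, due to Pribavkina~\cite{Pri}. The upper bounds, such as the one given by the construction of Margolis, Pin and Volkov~\cite{MPV}, are of order $t^3$.

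The cubic bound has a simple explanation. To lose two states, one may need a word $apqa$, where $a$ empties a state and the permutations $p$ and $q$ carry the empty state away from the pair that $a$ merges. A word of quadratic length cannot contain all these factors. It must use each of its factors to test many triples $(a,p,q)$ at once. The difficulty is that the letters of a long factor can undo each other's effect. Since the number of states is unbounded, an automaton can be designed to produce such cancellations along a given word.

\emph{Contribution.}
We prove that $c(2,t)=\Theta(t^2)$ (Theorem~\ref{thm:main}). The construction arranges the letters on a cycle and has two main parts. One part deals with suitable letters $p,q$ that are close to each other on the cycle. The other part interleaves two traversals of the cycle and deals with all remaining automata.

For the first part we need a short list of short words, a constant fraction of which avoids any given proper subgroup. Chapman, Dinur and Lubotzky~\cite{CDL} introduced such lists as \emph{non-commutative error correcting codes}, and proved that $O(m)$ words suffice for $m$ generators. Our second contribution (Theorem~\ref{thm:code}) is that the words can simultaneously be taken of length $O(m)$. We are not aware of an earlier construction with both bounds, and the quadratic estimate needs both.

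Our proofs are probabilistic and the constants are very large. We do not determine the order of $c(k,t)$ for $k\geq 3$.

\section{Preliminaries}

We write $\varepsilon$ for the empty word and $|w|$ for the length of a word $w$. A \emph{list} is a finite nonempty sequence. Its entries may repeat, and fractions of a list are counted with multiplicity.

\medskip
{\bf Automata and collapsing words.}
A DFA $\A$ consists of a finite set $Q$ of states, a finite alphabet $\Sigma$, and a total map $x\mapsto x\cdot a$ on $Q$ for each $a\in\Sigma$. Words act from left to right, on states and on sets of states. The deficiency of $w$ is $\df(w)=|Q|-|Q\cdot w|$. If $v$ is a factor of $w$, then $\df(v)\leq\df(w)$. A word $w\in\Sigma^*$ is $2$-collapsing if $\df(w)\geq2$ in every $2$-compressible DFA over $\Sigma$.

A word $w$ \emph{synchronizes} $\A$ if $|Q\cdot w|=1$. We denote by $s(t)$ the minimum length of a word over $t$ letters that synchronizes every three-state DFA that has a synchronizing word. It is well known that
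\begin{equation}\label{eq:lower}
t^2+1\leq s(t)\leq c(2,t).
\end{equation}
The second inequality is immediate. For the first, let $a,b\in\Sigma$ and consider the minimal DFA of $\Sigma^*ab\Sigma^*$. It has three states, one of which is an accepting sink, and its synchronizing words are exactly the words with the factor $ab$. Thus all $t^2$ words of length two must occur as factors.

The function $c(2,t)$ is nondecreasing in $t$. Indeed, erasing a letter from a $2$-collapsing word gives a $2$-collapsing word over the remaining letters, because the erased letter may act as the identity.

\medskip
{\bf Sampling.}
We use the following standard estimate, proved in Appendix~\ref{app:sampling}.

\begin{lemma}\label{lem:sample}
Consider a finite probability space in which every outcome carries a word, and let $\lambda$ be the expected length of this word. Let $h\geq1$ and $1/\eta\geq 1$ be integers, and fix at most $2^h$ events. There is a list of $h/\eta^3$ outcomes in which the frequency of each of these events is at least its probability minus $\eta$, and whose words have average length at most $(1+\eta)\lambda$.
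\end{lemma}

\section{Short test words for subgroups}\label{sec:code}

In this section we first construct a list of words that detects every proper subgroup. We then derive a list that detects every orbit with at least three points.

Let $X$ be an alphabet with $m$ letters. An \emph{instance} consists of a morphism $\varphi$ from $X^*$ to a group, and a subgroup $H$ that does not contain $\varphi(X)$. A word $w$ \emph{escapes} if $\varphi(w)\notin H$. The empty word does not escape. Beyond this, we use only the following property:
\begin{equation}\label{eq:one}
\text{if exactly one of $u_1,\dots,u_j$ escapes, then $u_1\cdots u_j$ escapes.}
\end{equation}

There are infinitely many instances, so we cannot take a union bound over them. Property~\eqref{eq:one} allows us to take one over the possible \emph{sets of escaping entries} of a list instead. If about $b$ letters escape, a random set of letters of density about $1/b$ contains exactly one of them with constant probability; this is the isolation idea of~\cite{VV}. It remains to combine all values of $b$ while losing only a constant factor. We do so in stages. Each stage multiplies random pairs of words from the previous stage and adds a few isolating words for the next range of $b$. A separate treatment of ranges of weights appears in~\cite{GHKPV} for ordinary codes, and the pairing step is a sampled form of derandomized squaring~\cite{RV}.

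\begin{theorem}\label{thm:code}
For every $m\geq1$ there is a list of $O(m)$ words over $X$, each of length at most $256m$, such that in every instance at least a fraction $2^{-14}$ of the list escapes.
\end{theorem}

\begin{proof}
We assume that $m=2^n$ and obtain words of length at most $128m$. The general case follows by adding fewer than $m$ letters, which are mapped to the identity and erased at the end.

Given an instance, let $B\subseteq X$ be its nonempty set of escaping letters. The \emph{level} of $B$, and of the instance, is the integer $\ell\in\{0,\dots,n\}$ with $m/2^{\ell+1}<|B|\leq m/2^{\ell}$. An \emph{$\ell$-word} is obtained by keeping each letter of $X$ independently with probability $\pi=2^{\ell-1}/m$, and writing the kept letters in a fixed order. Its expected length is $2^{\ell-1}$. If $B$ has level $\ell$, then $1/4<|B|\pi\leq1/2$, so an $\ell$-word contains exactly one letter of $B$ with probability
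\begin{equation}\label{eq:isolate}
|B|\pi(1-\pi)^{|B|-1}\geq |B|\pi(1-|B|\pi)\geq 1/8.
\end{equation}

Let $r$ be the least nonnegative integer with $4r^2>n$. For $0\leq i\leq r$, put
\[
\theta_i=2^{-i-8},\qquad
\delta_i=\theta_i\Bigl(\frac1{16}-2(i+3)\theta_i\Bigr),\qquad
b_i=m\,2^{-4i^2}.
\]
Let $\Lambda_i$ be the set of levels $\ell$ with $4i^2\leq\ell<4(i+1)^2$. Then $|\Lambda_i|\leq8i+4$, and $b_i$ is a positive integer for $i<r$. A direct computation gives
\begin{equation}\label{eq:delta}
\theta_i/32\leq\delta_i\leq\theta_i/16
\qquad\text{and}\qquad
2\delta_{i+1}=\delta_i+(i+2)\theta_i^2 .
\end{equation}

\noindent{\bf Claim.}
There are lists $L_r,\dots,L_0$, where $L_i$ has $N_i$ words of average length $\lambda_i$, such that:
\begin{enumerate}
\item[(a)] at least a fraction $\delta_i$ of the entries of $L_i$ are empty;
\item[(b)] in every instance of level at least $4i^2$, at least a fraction $\delta_i$ of $L_i$ escapes;
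\item[(c)] $N_r=1$, $\lambda_r=0$, and for $i<r$,
\begin{align*}
N_i&=2^{6i+48}\bigl(N_{i+1}+(4i^2+2)b_i\bigr),\\
\lambda_i&\leq(1+\theta_i^2)\Bigl(2\lambda_{i+1}+\theta_i\sum_{\ell\in\Lambda_i}2^{\ell-1}\Bigr).
\end{align*}
\end{enumerate}

\noindent{\bf Proof of Claim.} We use downward induction on $i$.

\smallskip
\noindent{\bf Base of induction.}
Take $L_r=(\varepsilon)$. Condition (b) is vacuous, since no level exceeds $n$.

\smallskip
\noindent{\bf Step of induction.}
Given $L_{i+1}$, consider the following random experiment.
\begin{itemize}
\item With probability $\theta_i$, output $\varepsilon$.
\item For each $\ell\in\Lambda_i$, with probability $\theta_i$, output an $\ell$-word.
\item With the remaining probability, which is at least $1-(8i+5)\theta_i>0$, choose two indices of $L_{i+1}$ independently and uniformly, and output the concatenation of the two words.
\end{itemize}
An outcome records all the choices made. We fix three kinds of events.
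\begin{itemize}
\item The event $E$ holds if the output is empty.
\item For every nonempty $B\subseteq X$ with level in $\Lambda_i$, the event $E_B$ holds if the output has exactly one occurrence of a letter of $B$.
\item For every set $I$ of indices of $L_{i+1}$, the event $F_I$ holds if two indices were chosen and exactly one of them is in $I$.
\end{itemize}
There are at most $(\mathrm{e}m/b_i)^{b_i}\leq2^{(4i^2+2)b_i}$ such sets $B$, and $2^{N_{i+1}}$ sets $I$. So the number of events is at most $2^h$, where $h=N_{i+1}+(4i^2+2)b_i$. Let $L_i$ be the list of outputs given by Lemma~\ref{lem:sample} with $\eta=\theta_i^2$. Then (c) holds. For (a) and (b), it suffices to show that the relevant event has probability at least $\delta_i+\theta_i^2$.

By~\eqref{eq:isolate}, each of $E$ and $E_B$ has probability at least $\theta_i/8\geq\delta_i+\theta_i^2$. This proves (a). By~\eqref{eq:one}, it also proves (b) for instances with level in $\Lambda_i$.

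Now take an instance of level at least $4(i+1)^2$. Let $I$ be the set of indices of the escaping words in $L_{i+1}$, and put $\xi=|I|/N_{i+1}$. By~\eqref{eq:one}, the output escapes whenever $F_I$ holds. Conditions (a) and (b) for $L_{i+1}$ give $\delta_{i+1}\leq \xi\leq1-\delta_{i+1}$. Using~\eqref{eq:delta}, we obtain
\begin{align*}
\Pr[F_I]&\geq\bigl(1-(8i+5)\theta_i\bigr)\cdot2\xi(1-\xi)\\
&\geq\bigl(1-(8i+5)\theta_i\bigr)\cdot2\delta_{i+1}(1-\delta_{i+1})\\
&\geq2\delta_{i+1}\bigl(1-(8i+6)\theta_i\bigr)\\
&\geq2\delta_{i+1}-(i+1)\theta_i^2
\;=\;\delta_i+\theta_i^2 .
\end{align*}
This proves the Claim.

\medskip
It remains to estimate the size of $L_0$. We unfold the first recurrence in (c), using $N_r\leq b_{r-1}$ and $\prod_{j=0}^{i}2^{6j+48}=2^{3i^2+51i+48}$. This gives
\[
N_0\leq m\sum_{i\geq0}(4i^2+3)\,2^{-i^2+51i+48}=O(m).
\]
Next, we multiply the second recurrence by $2^i$ and unfold it. As $\prod_i(1+\theta_i^2)\leq2$, we get
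\[
\lambda_0\leq2\cdot2^{-8}\sum_{\ell=0}^{n}2^{\ell-1}\leq2^{-7}m.
\]
Hence at most a fraction $2^{-14}$ of the words of $L_0$ are longer than $128m$. Replace them by $\varepsilon$. Since $\delta_0\geq2^{-13}$, at least a fraction $2^{-14}$ of the resulting list escapes in every instance.
\end{proof}

Both bounds in Theorem~\ref{thm:code} have the right order. Fewer than $m$ words are all mapped to zero by some nontrivial morphism to $\Z/2\Z$. Moreover, the morphism that counts one letter modulo $2$ shows that every letter occurs in a constant fraction of the list, so the average length is $\Omega(m)$.

We will apply the theorem in the following form.

\begin{lemma}\label{lem:orbit}
For every $m\geq1$ there is a set $V_m$ of $O(m)$ words over $X$, each of length $O(m)$, with the following property. If the letters of $X$ act as permutations of a finite set, and the orbit of a point $x$ has at least three points, then $|\{x\cdot v\mid v\in V_m\}|\geq3$.
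\end{lemma}

\begin{proof}
Let $u_1,\dots,u_N$ be the list of Theorem~\ref{thm:code} and let $\delta=2^{-14}$. Choose $2N/\delta^2$ pairs of indices independently and uniformly. If $I,I'$ are sets of at least $\delta N$ indices each, then the probability that no chosen pair lies in $I\times I'$ is at most $\mathrm{e}^{-2N}<4^{-N}$. Hence there is a set $D$ of $O(m)$ pairs that meets every such $I\times I'$. Put
\[
V_m=\{\varepsilon\}\cup\{u_1,\dots,u_N\}\cup\{u_iu_j\mid(i,j)\in D\}.
\]

Suppose that $Y=\{x\cdot v\mid v\in V_m\}$ has at most two points. Some letter does not belong to the stabilizer of $x$. So the set $I$ of indices $i$ with $x\cdot u_i\neq x$ has size at least $\delta N$. It follows that $Y=\{x,x'\}$ with $x'\neq x$, and $x\cdot u_i=x'$ for all $i\in I$.

As the orbit of $x$ is larger than $Y$, some letter does not belong to the setwise stabilizer of $Y$. So the set $I'$ of indices $j$ with $Y\cdot u_j\neq Y$ has size at least $\delta N$. For $j\in I'$ we have $x\cdot u_j\in Y$, and thus $x'\cdot u_j\notin Y$. A pair $(i,j)\in D\cap(I\times I')$ now gives $x\cdot u_iu_j\notin Y$, a contradiction.
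\end{proof}

\section{Collapsing words of quadratic length}\label{sec:word}

In this section we construct three words $W_1,W_2,W_3$, each of length $O(t^2)$, whose concatenation is $2$-collapsing. The word $W_1$ leaves only automata whose letters fall into four simple types. The words $W_2$ and $W_3$ deal with these automata. By monotonicity of $c(2,t)$, we assume that $t=|\Sigma|$ is a power of two.

\medskip
{\bf Four types of letters.}
Let $W_1$ be the concatenation of the words $ababba$ over all $(a,b)\in\Sigma^2$. It has length $6t^2$ and contains all words $ab$, $aba$ and $abba$ as factors. The next lemma is a variant of the known analysis of $2$-compressible automata~\cite{ACV,CGKP}.

\begin{lemma}\label{lem:types}
Let $\A$ be a $2$-compressible DFA in which $\df(W_1)\leq1$. There is a pair $P=\{z,y\}$ of distinct states such that every letter is of one of the following types:
\begin{itemize}
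\item a \emph{reset} has image $Q\setminus\{z\}$ and merges the two states of $P$;
\item a \emph{swap} is a permutation that exchanges $z$ and $y$;
\item a \emph{leak} is a permutation that fixes $z$ and maps $y$ outside $P$;
\item a \emph{neutral} letter is a permutation that fixes $z$ and $y$.
\end{itemize}
There is at least one reset, one swap and one leak. Moreover, if $a,b$ are resets and the word $v$ contains no reset, then
\begin{equation}\label{eq:test}
\df(avb)\leq1\quad\Longleftrightarrow\quad z\cdot v\in P.
\end{equation}
\end{lemma}

\begin{proof}
Every letter has deficiency at most one. Call a letter \emph{singular} if it is not a permutation; such a letter exists since $\A$ is $2$-compressible. A singular letter $a$ omits exactly one state $z_a$ from its image and merges exactly one pair $P_a$. If $a,b$ are singular and $v$ has no singular letter, then $Q\cdot av=Q\setminus\{z_a\cdot v\}$. Therefore
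\begin{equation}\label{eq:general}
\df(avb)\leq1\quad\Longleftrightarrow\quad z_a\cdot v\in P_b,
\end{equation}
and in that case $Q\cdot avb=Q\cdot b$. If this held for all such $a,v,b$, induction on the number of singular letters would show that every word has deficiency at most one. Hence
\begin{equation}\label{eq:witness}
z_a\cdot v\notin P_b\quad\text{for some such $a,v,b$.}
\end{equation}

Let $Z=\{z_a\mid a\text{ singular}\}$. The factors $ab$ of $W_1$ give $Z\subseteq P_b$ for all singular $b$. Suppose that $|Z|=2$. Then every $P_b$ equals $Z$, and the factors $aba$ show that every permutation letter preserves $Z$. This contradicts~\eqref{eq:witness}. So $Z=\{z\}$ for a state $z$.

By~\eqref{eq:witness}, some permutation letter maps $z$ to a state $y\neq z$. The factors $aba$ give $z\cdot b\in P_a$ for all singular letters $a$ and all permutation letters $b$. Thus every $P_a$ equals $P=\{z,y\}$, the singular letters are resets, and \eqref{eq:general} becomes~\eqref{eq:test}.

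Let $b$ be a permutation letter. If $z\cdot b=y$, then the factor $abba$ with $a$ singular gives $y\cdot b\in P$, so $b$ is a swap. Otherwise $b$ fixes $z$, and it is neutral or a leak. A swap exists by the choice of $y$. If there were no leak, all permutation letters would preserve $P$, contradicting~\eqref{eq:witness}.
\end{proof}

Note that leaks and neutral letters fix $z$, while swaps and neutral letters preserve both $P$ and $Q\setminus P$.

Enumerate $\Sigma$ periodically as $(a_i)_{i\in\Z}$, with $a_{i+t}=a_i$. Given an automaton as in Lemma~\ref{lem:types}, we assign to a \emph{position} $i\in\Z$ the type of $a_i$, and we let $\rho(i)$ be the distance from $i$ to the nearest reset position. We have $|\rho(i)-\rho(j)|\leq|i-j|$. Define
\[
\alpha=\min\{\rho(i)\mid i\text{ is a swap}\},\quad
\beta=\min\{\rho(i)\mid i\text{ is a leak}\},\quad
M=\max(\alpha,\beta).
\]
Then $1\leq\alpha,\beta\leq t/2$. A swap position $p$ and a leak position $q$ form a \emph{close pair} if no reset lies between them, and
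\[
|p-q|\leq M\qquad\text{and}\qquad M/4\leq\min(\rho(p),\rho(q))\leq M.
\]
These notions depend on the automaton. The words $W_2$ and $W_3$ do not.

\medskip
{\bf Automata with a close pair.}
A close pair lies in a reset-free interval of length $O(M)$, with a reset at distance $O(M)$. We can therefore apply Lemma~\ref{lem:orbit} to this interval, and surround each test word by a short word that contains a reset. It is enough to know the interval up to an error of order $M$, which keeps the number of cases small.

For every power of two $s\leq t$, partition $\Z$ into the \emph{cells} $C_{s,u}=\{us,\dots,us+s-1\}$, where $u\in\Z$. Consider all tuples $(s,u,d,u')$ with
\[
0\leq u<t/s,\qquad0\leq d\leq8,\qquad u-8\leq u'\leq u+16.
\]
For such a tuple, let $J=C_{s,u}\cup\dots\cup C_{s,u+d}$. Let $V$ be the set $V_{|J|}$ of Lemma~\ref{lem:orbit}, with the letters $a_i$, $i\in J$, substituted for the letters of $X$. Let $f$ be the word that lists the letters $a_i$, $i\in C_{s,u'}$, in order. The word of the tuple is $\prod_{v\in V}fvf$, and it has length $O(s^2)$.

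Let $W_2$ be the concatenation of the words of all tuples. There are $225t/s$ tuples for each $s$, so
\[
|W_2|=\sum_{s=1,2,4,\dots,t}O(ts)=O(t^2).
\]

\begin{lemma}\label{lem:close}
If $\A$ is as in Lemma~\ref{lem:types} and has a close pair, then $\df(W_2)\geq2$.
\end{lemma}

\begin{proof}
Let $p,q$ be a close pair, and let $s$ be the largest power of two with $s\leq\lceil M/4\rceil$. Then $s\leq M<8s$, and $s$ divides $t$.

We have $\rho(p),\rho(q)\geq s$, and no reset lies between $p$ and $q$. So $\rho\geq s$ on the whole interval with endpoints $p$ and $q$. Let $J=C_{s,u}\cup\dots\cup C_{s,u+d}$ be the union of the cells that meet this interval. Every position of $J$ is within distance $s-1$ of the interval, so $J$ contains no reset. Since $|p-q|<8s$, we have $d\leq8$.

Some reset is within distance $M<8s$ of $p$ or $q$. It lies in a cell $C_{s,u'}$ with $u-8\leq u'\leq u+16$. After translating all positions by a multiple of $t$, we have $0\leq u<t/s$. Thus $(s,u,d,u')$ is one of our tuples. Let $f$ and $V$ be as in its definition.

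All positions of $C_{s,u'}$ satisfy $\rho\leq s-1<M$. Hence $f$ contains no swap if $M=\alpha$, and no leak if $M=\beta$. Let $g$ be the suffix of $f$ after its last reset, and let $g'$ be the prefix of $f$ before its first reset. In both cases, the state $x=z\cdot g$ belongs to $P$.

The letters indexed by $J$ are permutations and include a swap and a leak. So the orbit of $x$ under these letters contains $z$, $y$ and a state outside $P$. By Lemma~\ref{lem:orbit}, the states $x\cdot v$ with $v\in V$ take at least three values. Since $g'$ is a permutation and $|P|=2$, some $v\in V$ satisfies $z\cdot gvg'\notin P$. In $fvf$, the factor $gvg'$ lies between two resets. By~\eqref{eq:test}, we get $\df(fvf)\geq2$.
\end{proof}

{\bf Automata without a close pair.}
We now look for a swap immediately followed by a leak, with no other swap since the previous reset and no other leak until the next one. To produce this pattern, we let two tracks run around the alphabet. The first track leaves a reset and reaches a nearest swap. At that moment the second track reads a leak, from which it proceeds to a nearest reset. The tracks have different speeds if $\alpha$ and $\beta$ are far apart.

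Formally, fix periods $(\tau_1,\tau_2)\in\{(1,1),(2,1),(1,2)\}$, directions $d_1,d_2\in\{-1,1\}$, and a shift $\sigma\in\{0,\dots,2t-1\}$. At each time $n\in\Z$ we write at most two letters, in the following order:
\begin{itemize}
\item the first track writes $a_{d_1n/\tau_1}$, if $\tau_1$ divides $n$;
\item the second track writes $a_{d_2(n-\sigma)/\tau_2}$, if $\tau_2$ divides $n-\sigma$.
\end{itemize}
What is written at time $n$ depends only on $n$ modulo $2t$. For each of the $24t$ choices of parameters, take the word written at times $0,\dots,4t-1$. Let $W_3$ be the concatenation of these words. Then $|W_3|\leq192t^2$.

\begin{lemma}\label{lem:far}
If $\A$ is as in Lemma~\ref{lem:types} and has no close pair, then $\df(W_3)\geq2$.
\end{lemma}

\begin{proof}
Choose a swap $p$ with $\rho(p)=\alpha$ and a leak $q$ with $\rho(q)=\beta$. Choose $d_1,d_2$ such that $p-d_1\alpha$ and $q+d_2\beta$ are resets. Put
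\[
(\tau_1,\tau_2)=
\begin{cases}
(2,1)&\text{if }4\alpha\leq\beta,\\
(1,2)&\text{if }4\beta\leq\alpha,\\
(1,1)&\text{otherwise.}
\end{cases}
\]
Let $n_0=\tau_1d_1p$, and choose $\sigma\equiv n_0-\tau_2d_2q\pmod{2t}$. For all integers $i,j$, the first track then writes $a_{p+d_1i}$ at time $n_0+\tau_1i$, and the second track writes $a_{q+d_2j}$ at time $n_0+\tau_2j$.

Consider the factor that starts with the reset written by the first track at time $n_0-\tau_1\alpha$, and ends with the reset written by the second track at time $n_0+\tau_2\beta$. These times differ by at most $2t$. By periodicity, the factor occurs in $W_3$. Write it as $f_1a_pa_qf_2$, where $a_pa_q$ is written at time $n_0$. Let $g_1$ be the suffix of $f_1$ after its last reset, and let $g_2$ be the prefix of $f_2$ before its first reset.

\smallskip
\noindent{\bf Claim.} The word $g_1$ contains no swap, and the word $g_2$ contains no leak.

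\smallskip
\noindent{\bf Proof of Claim.}
In $f_1$, the first track visits the positions $p-d_1i$ with $1\leq i\leq\alpha$. They satisfy $\rho<\alpha$, so none of them is a swap. In $f_2$, the second track visits the positions $q+d_2j$ with $1\leq j\leq\beta$. They satisfy $\rho<\beta$, so none of them is a leak. If the Claim fails, one of the following must therefore hold.
\begin{enumerate}
\item[(A)] Within $g_1$, the second track visits a swap $p'=q-d_2j$, where $1\leq j\leq\tau_1\alpha/\tau_2$.
\item[(B)] Within $g_2$, the first track visits a leak $q'=p+d_1i$, where $1\leq i\leq\tau_2\beta/\tau_1$.
\end{enumerate}
In case (A), all positions strictly between $p'$ and $q$ are visited within $g_1$, so none is a reset. Likewise, in case (B), no reset lies between $p$ and $q'$. We exclude both cases for each choice of periods.
\begin{itemize}
\item Suppose that $4\alpha\leq\beta$, so that $M=\beta$. In case (A), we have $|p'-q|\leq2\alpha\leq M/2$. Hence $\rho(p')\geq M/2$, and $p',q$ is a close pair. In case (B), we have $\rho(q')\leq\alpha+\beta/2<\beta$, contrary to the definition of $\beta$.
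\item Suppose that $4\beta\leq\alpha$, so that $M=\alpha$. In case (A), we have $\rho(p')\leq\beta+\alpha/2<\alpha$, contrary to the definition of $\alpha$. In case (B), we have $|p-q'|\leq2\beta\leq M/2$. Hence $\rho(q')\geq M/2$, and $p,q'$ is a close pair.
\item Otherwise, every swap and every leak satisfies $\rho\geq\min(\alpha,\beta)>M/4$. In case (A), we have $|p'-q|\leq\alpha\leq M$ and $\rho(q)\leq M$, so $p',q$ is a close pair. In case (B), we have $|p-q'|\leq\beta\leq M$ and $\rho(p)\leq M$, so $p,q'$ is a close pair.
\end{itemize}
Since $\A$ has no close pair, the Claim follows.

\smallskip
By the Claim, $g_1$ fixes $z$. The swap $a_p$ maps $z$ to $y$, and the leak $a_q$ maps $y$ outside $P$. By the Claim again, $g_2$ preserves $Q\setminus P$. Thus $z\cdot g_1a_pa_qg_2\notin P$. This factor of $W_3$ lies between two resets, so~\eqref{eq:test} gives $\df(W_3)\geq2$.
\end{proof}

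Combining the three words, we obtain our main result.

\begin{theorem}\label{thm:main}
We have $c(2,t)=\Theta(t^2)$ and $s(t)=\Theta(t^2)$.
\end{theorem}

\begin{proof}
Let $\A$ be a $2$-compressible DFA over $\Sigma$. Either $\df(W_1)\geq2$, or Lemma~\ref{lem:types} applies. In the latter case, $\df(W_2)\geq2$ by Lemma~\ref{lem:close} or $\df(W_3)\geq2$ by Lemma~\ref{lem:far}. Hence $W_1W_2W_3$ is a $2$-collapsing word of length $O(t^2)$. Rounding $t$ up to a power of two changes this bound by a constant factor. Both statements now follow from~\eqref{eq:lower}.
\end{proof}

\appendix
\section{Proof of the sampling lemma}\label{app:sampling}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Draw $N=h/\eta^3$ independent outcomes. Hoeffding's inequality~\cite{Hoe} states that the frequency of a fixed event falls more than $\eta$ below its probability with probability at most $\mathrm{e}^{-2\eta^2N}$. The probability that this happens for one of the given events is thus at most
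\[
2^h\mathrm{e}^{-2h/\eta}\leq \mathrm{e}^{-h/\eta}\leq \mathrm{e}^{-1/\eta}<\eta/2.
\]
By Markov's inequality, the average length exceeds $(1+\eta)\lambda$ with probability at most $1/(1+\eta)\leq1-\eta/2$; if $\lambda=0$, this probability is zero. The two failure probabilities sum to less than one, so some list has both properties.
\end{proof}

\end{document}
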